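\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CV}{{\mathcal C}_V(\Omega)}
\newcommand{\MV}{{\mathcal M}_V(\Omega)}
\newcommand{\PP}{{\mathcal P}(\Omega)}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Criticality theory for singular Schr\"odinger operators:\\
optimal conditions on the positive part of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lucia and Prashanth described the subcritical and critical operators $-\Delta+V$, $V\in L^1_{loc}$, through their nonnegative distributional supersolutions, and showed that three notions of subcriticality agree. They assumed that $V$ is balanced and that $V^+\in L^p_{loc}$ for some $p>\frac N2$.

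We determine how much of this is needed. For balanced potentials, no condition on $V^+$ is required in dimensions $2$ and $3$. In dimension $4$ it suffices that $V^+$ is locally in $L(\log L)^\gamma$ for some $\gamma>2$, and $\gamma=2$ does not suffice. In dimensions $N\ge5$ it suffices that $V^+\in L^{N/2}_{loc}$, and no smaller exponent does. The balanced hypothesis itself can be dropped when $V^+$ has a locally bounded Newtonian potential, and this condition is also optimal. The counterexamples exist in every domain. They are nonnegative operators with no nontrivial nonnegative distributional supersolution.
\end{abstract}

\section{Introduction}\label{s1}
\subsection{A review of earlier work}

The link between the sign of a quadratic form and the positive solutions of its Euler--Lagrange equation goes back to the oscillation theory of ordinary differential equations. For Schr\"odinger operators it is known as the Agmon--Allegretto--Piepenbrink (AAP) principle; see \cite{Simon}. Murata \cite{Murata} and Pinchover--Tintarev \cite{PT} refined it to a dichotomy between subcritical and critical operators, for potentials that admit Harnack's inequality. In one dimension, Gesztesy and Zhao \cite{GZ} treated all locally integrable potentials.

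Throughout, $\Omega\subset\R^N$ is a connected open set, $N\ge2$, $V\in L^1_{loc}(\Omega)$, and
$$Q_V(\xi)=\int_\Omega\big\{|\nabla\xi|^2+V\xi^2\big\},\qquad \xi\in W^{1,\infty}_c(\Omega).$$
We write $Q_V\succeq w$ if $Q_V(\xi)\ge\int w\xi^2$ for all such $\xi$. The next three definitions come from the work of Lucia and Prashanth \cite{LP}.

\begin{definition}
$\CV$ is the set of functions $u\ge0$, $u\not\equiv0$, such that $u,Vu\in L^1_{loc}(\Omega)$ and $-\Delta u+Vu\ge0$ in distributions. The measure $-\Delta u+Vu$ is the Riesz measure of $u$, and $\MV$ is the set of these measures.
\end{definition}

\begin{definition}
Let $Q_V\succeq0$. The operator $-\Delta+V$ is
\begin{enumerate}
\item[(i)] \emph{globally $L^2$-subcritical} if $Q_V\succeq w$ for some $w\ge0$ with $w,1/w\in L^1_{loc}(\Omega)$;
\item[(ii)] \emph{$L^1$-subcritical} if $\int_K|\xi|\le C_K\sqrt{Q_V(\xi)}$ for every compact $K\subset\Omega$ and all $\xi$;
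\item[(iii)] \emph{feebly $L^2$-subcritical} if $Q_V\succeq c\chi_E$ for some $c>0$ and some compact $E\subset\Omega$ of positive measure.
\end{enumerate}
It is \emph{critical} in one of these senses if it is not subcritical in that sense.
\end{definition}

Clearly (i) implies (ii) and (iii).

\begin{definition}\label{def:bal}
$V$ is \emph{balanced} if $Q_V\succeq0$ and for every compact $K\subset\Omega$ there are an open set $U\Subset\Omega$ and a constant $C$ with
\begin{equation}\label{bal}
\int_K|V||\xi|\le C\Big(\sqrt{Q_V(\xi)}+\int_U|\xi|\Big),\qquad\xi\in W^{1,\infty}_c(\Omega).
\end{equation}
\end{definition}

In \cite{LP} this property is called strongly balanced. It is equivalent to being balanced in the sense of that paper; see remark \ref{rem:cg}. It is convenient to name the conclusion we are after.

\begin{definition}\label{def:alt}
Let $Q_V\succeq0$. The \emph{AAP alternative} holds for $V$ if one of the following is true.
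\begin{enumerate}
\item[(S)] The operator is subcritical in all three senses, $\MV$ contains a nonzero measure, and $\CV$ contains infinitely many linearly independent functions.
\item[(C)] The operator is critical in all three senses, $\MV=\{0\}$, and $\CV=\{t\Phi:t>0\}$ for an a.e.\ positive distributional solution $\Phi$.
\end{enumerate}
\end{definition}

The main result of \cite{LP} (proposition 9.7 and theorems 7.7, 10.5, 10.7, 10.19 of the arXiv version, whose numbering we use) is the following.

\medskip
{\it The AAP alternative holds if $V$ is tame, that is, balanced with $V^+\in L^p_{loc}(\Omega)$ for some $p>\frac N2$.}
\medskip

The proof uses the Green's function and Harnack's inequality for $-\Delta+V^+$. It is remarked there that the local Kato class can replace $L^p_{loc}$.

Rougher potentials have been studied with other aims. Jaye, Maz'ya and Verbitsky \cite{JMV} obtained positive solutions for form-bounded distributions with lower form bound less than one. For Borel potentials, Buccheri, Orsina and Ponce \cite{BOP} deduced nonnegativity and weighted Poincar\'e inequalities from the existence of a supersolution. They point out that the converse fails for $V=|x_1|^{-\alpha}$, $1\le\alpha<2$, which is not locally integrable. Takeda--Uemura \cite{TU} and Schmidt \cite{Schmidt} developed criticality theory for general forms in terms of excessive functions. An excessive function $u$ is not required to satisfy $u,Vu\in L^1_{loc}$, and this integrability is the issue in the distributional theory.

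\medskip

Our purpose is to find the true range of the theorem of Lucia and Prashanth. Consider the condition
\begin{equation}\tag{H}\label{H}
\begin{cases}
\text{no restriction} & \text{if } N=2,3,\\
V^+\log^\gamma(e+V^+)\in L^1_{loc}(\Omega)\ \text{ for some }\gamma>2 & \text{if } N=4,\\
V^+\in L^{N/2}_{loc}(\Omega) & \text{if } N\ge5.
\end{cases}
\end{equation}
Theorems \ref{thm:main} and \ref{thm:sharp} give our main result.

\medskip
{\it The AAP alternative holds for every balanced potential satisfying \eqref{H}. In every domain, this becomes false if $\gamma=2$ is allowed for $N=4$, or if $L^{N/2}_{loc}$ is replaced by $\bigcap_{p<N/2}L^p_{loc}$ for $N\ge5$.}
\medskip

Next let $\Gamma$ be the fundamental solution of $-\Delta$. Let $\PP$ be the class of nonnegative $A\in L^1_{loc}(\Omega)$ such that $\Gamma*(A\chi_B)$ is locally bounded for every ball $B\Subset\Omega$. It contains the nonnegative functions of the local Kato class, and so those of $L^p_{loc}$, $p>\frac N2$. Theorems \ref{thm:main} and \ref{thm:nec} show when the balanced hypothesis can be omitted.

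\medskip
{\it Let $A\in L^1_{loc}(\Omega)$, $A\ge1$. The AAP alternative holds for all $V\le A$ with $Q_V\succeq0$ if and only if $A\in\PP$.}
\medskip

In particular, the exponents for which $V^+\in L^p_{loc}(\Omega)$ guarantees the AAP alternative are exactly these:
\begin{center}
\begin{tabular}{l|ccc}
 & $N=2,3$ & $N=4$ & $N\ge5$\\ \hline
$V$ balanced & $p\ge1$ & $p>1$ & $p\ge N/2$\\
only $Q_V\succeq0$ & $p>N/2$ & $p>N/2$ & $p>N/2$
\end{tabular}
\end{center}
We do not discuss the separate question, raised in \cite[\S8]{LP}, of whether $0\in\MV$ in the subcritical case.

\medskip
{\bf Notations:}
\begin{enumerate}
\item[(i)] $X(D)$ is the space of bounded functions in $H^1(\R^N)$ with compact support in the open set $D$, and $X=X(\Omega)$.
\item[(ii)] $Q_V(\cdot,\cdot)$ is the bilinear form of $Q_V$.
\item[(iii)] $\Omega_1\Subset\Omega_2\Subset\cdots$ is an exhaustion of $\Omega$ by smooth bounded domains.
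\item[(iv)] $B_r$ is the ball of radius $r$ about the origin, and $S_r=\partial B_r$.
\end{enumerate}

\subsection{Contents of the paper}

In \S\ref{s2} we collect tools valid for all nonnegative operators, and in \S\ref{s3} those concerning balanced potentials.

In \S\ref{s4} we describe the cone $\CV$ under the sole assumption that it is nonempty.

The main estimates are in \S\ref{s5}. In dimensions at most four we bound the mass of a solution in a ball by its $L^2$ norms on surrounding spheres. In dimension four those norms are in turn bounded by the mass, with a small gain.

The AAP alternative is proved in \S\ref{s6}, and \S\ref{s7} contains the counterexamples. A standard proof is deferred to the appendix.

\section{Some Preliminaries}\label{s2}

The mollifications of a function in $X$ are uniformly bounded, are supported in a fixed compact set, and converge in $H^1$ and a.e. Hence $Q_V$ and all the inequalities above extend to $X$. We have $Q_V(|\xi|)=Q_V(\xi)$, and the Cauchy--Schwarz inequality holds for $Q_V$ when $Q_V\succeq0$.

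The following logarithmic estimate is well known; compare \cite{BP}, \cite{JMV} and \cite[theorem 7.2]{LP}. A proof is given in the appendix.

\begin{lemma}\label{lem:log}
Let $u\in\CV$ satisfy $-\Delta u+Vu\ge f$, where $0\le f\in L^1_{loc}(\Omega)$. Then $u>0$ a.e., $v:=\log u\in H^1_{loc}(\Omega)$, $f/u\in L^1_{loc}(\Omega)$, and
\begin{equation}\label{ric}
\int\big\{|\nabla v|^2\psi-\nabla v\cdot\nabla\psi\big\}\le\int\Big(V-\frac fu\Big)\psi,\qquad0\le\psi\in X.
\end{equation}
In particular, taking $\psi=\xi^2$,
\begin{equation}\label{pic}
\int|\nabla\xi-\xi\nabla v|^2+\int\frac fu\,\xi^2\le Q_V(\xi),\qquad\xi\in X.
\end{equation}
\end{lemma}

The next proof integrates along lines, as in \cite[lemma 6.22]{LP}.

\begin{lemma}\label{lem:uniq}
Let $\xi_n\in X$ satisfy $Q_V(\xi_n)\to0$ and $\xi_n\to\Phi$ a.e., with $\Phi$ finite a.e. Then $\Phi/u$ is a.e.\ constant for every $u\in\CV$.
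\end{lemma}
\begin{proof}
Let $v=\log u$ and pass to a subsequence with $\sum Q_V(\xi_n)<\infty$. Fix a closed cube in $\Omega$ and a coordinate direction $i$. On almost every segment crossing the cube in that direction, $v$ and all $\xi_n$ are absolutely continuous and $\xi_n\to\Phi$ a.e. By \eqref{pic}, we may also assume that $\partial_i\xi_n-\xi_n\partial_iv\to0$ in $L^2$ of the segment. Since $v$ is bounded on the segment, $\partial_i(e^{-v}\xi_n)\to0$ in $L^2$, so $\Phi/u$ is a.e.\ constant along it. By Fubini's theorem $\Phi/u$ is a.e.\ constant in the cube, and $\Omega$ is connected.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $Q_V\succeq0$ and $0\le\xi_n\in X$. If $Q_V(\xi_n)$ is bounded and $(1+|V|)\xi_n$ is bounded in $L^1_{loc}(\Omega)$, then a subsequence of $\xi_n$ converges in $L^1_{loc}(\Omega)$ and a.e.
\end{lemma}
\begin{proof}
Fix $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$. For $t\ge1$ put $T=\min\{\xi_n,t\}$ and $J=\int\eta^2|\nabla T|^2$. We have $T^2\le t\xi_n$, and $T\nabla\xi_n=\nabla G(\xi_n)$ with $0\le G(s)\le ts$. Therefore, with constants independent of $n$ and $t$,
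$$Q_V(\xi_n,\eta^2T)=J-\int G(\xi_n)\Delta(\eta^2)+\int V\eta^2\xi_nT\ge J-Ct,\qquad Q_V(\eta^2T)\le2J+Ct.$$
The Cauchy--Schwarz inequality gives $J\le Ct$, so $\|\eta T\|_{H^1}^2\le Ct$. By Sobolev's inequality,
$$|\{\eta=1\}\cap\{\xi_n>t\}|\le Ct^{-q/2}\quad\text{for some } q>2.$$
Thus $\int_{\{\eta=1\}}(\xi_n-t)^+\to0$ as $t\to\infty$, uniformly in $n$. For fixed $t$, the functions $\eta T$ are precompact in $L^1$ by Rellich's theorem. The lemma follows.
\end{proof}

We shall twice use the following approximation. Let $Q_V\succeq0$, let $E\subset\Omega$ be compact, and put
\begin{equation}\label{Wk}
W_k=\max\{V,-k\}+\chi_E+\tfrac1k .
\end{equation}
Then $V+\chi_E\le W_k\le2+V^+$, $|W_k|\le2+|V|$, and $W_k\to V+\chi_E$ a.e. Since $Q_{W_k}\succeq1/k$ and $W_k\ge V^+-k$, the form $Q_{W_k}$ is coercive on $H^1_0(\Omega_k)\cap L^2(V^+dx)$.

For bounded $f\ge0$, let $u_k$ minimise $Q_{W_k}(\xi)-2\int f\xi$ on this space. Comparison with $|u_k|$ shows that $u_k\ge0$. As $-\Delta u_k\le ku_k+f$, the function $u_k$ is bounded \cite[theorem 8.15]{GT}. So $u_k\in X$ and
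\begin{equation}\label{uk}
Q_{W_k}(u_k,\xi)=\int f\xi,\qquad\xi\in H^1_0(\Omega_k)\cap L^\infty .
\end{equation}

\section{Balanced potentials}\label{s3}
\subsection{Sufficient conditions}

\begin{remark}\label{rem:cg}
Let $\mathcal B$ be the completion of $W^{1,\infty}_c(\Omega)$ for the norm $\sqrt{Q_V(\xi)}+\int_U|\xi|$, and let ${\bf J}_U:\mathcal B\to L^1(U)$ be the natural map. Definition 6.3 of \cite{LP} requires, for each closed ball $B$ and a suitable $U\supset B$, that $V{\bf J}_U$ map $\mathcal B$ into $L^1(B)$. This map has closed graph because ${\bf J}_U$ is continuous. It is therefore bounded, which gives \eqref{bal}. The converse is \cite[corollary 6.15]{LP}.
\end{remark}

\begin{remark}\label{rem:sign}
As observed in \cite{LP}, it suffices to check \eqref{bal} with only one of $V^+$, $V^-$ in place of $|V|$. Indeed, for $0\le\varphi\in C_c^\infty(\Omega)$,
$$\Big|\int(V^+-V^-)\varphi|\xi|\Big|=\Big|Q_V(\varphi,|\xi|)+\int|\xi|\Delta\varphi\Big|\le C_\varphi\Big(\sqrt{Q_V(\xi)}+\int_{\supp\varphi}|\xi|\Big).$$
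\end{remark}

\begin{lemma}\label{lem:Psi}
Let $A\in\PP$, let $B\Subset\Omega$ be a ball, and let $\eta\in C_c^\infty(B)$. There is $\Psi\in X(B)$ with $C^{-1}\eta^2\le\Psi\le C\eta^2$ such that
$$\int\big\{\nabla\Psi\cdot\nabla\xi+2A\Psi\xi\big\}\le C\int_{\supp\eta}\xi,\qquad0\le\xi\in H^1(B)\cap L^\infty .$$
\end{lemma}
\begin{proof}
The function $P=\Gamma*(A\chi_B)$ is bounded and superharmonic in $B$, hence belongs to $H^1_{loc}(B)$. For $\Psi=\eta^2e^{-2P}$ we have $\Delta\Psi\in L^1$ and
$$\Delta\Psi=e^{-2P}\big\{\Delta(\eta^2)-8\eta\nabla\eta\cdot\nabla P+4\eta^2|\nabla P|^2+2A\eta^2\big\}\ge2A\Psi+e^{-2P}\big\{\Delta(\eta^2)-4|\nabla\eta|^2\big\}.$$
Multiply by $\xi$ and integrate.
\end{proof}

\begin{proposition}\label{prop:auto}
If $Q_V\succeq0$ and $V^+\in\PP$, then $V$ is balanced.
\end{proposition}
\begin{proof}
Take $A=V^+$ in lemma \ref{lem:Psi}. Since $2V^+-V=|V|$,
$$\int|V|\Psi|\xi|\le C\int_B|\xi|-Q_V(\Psi,|\xi|)\le C\int_B|\xi|+\sqrt{Q_V(\Psi)Q_V(\xi)} .$$
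A covering argument gives \eqref{bal}.
\end{proof}

\subsection{Compactness and local coercivity}

\begin{lemma}\label{lem:null}
Let $V$ be balanced. If $0\le\xi_n\in X$ is bounded in $L^1_{loc}(\Omega)$ and $Q_V(\xi_n)\to0$, then a subsequence converges in $L^1_{loc}(\Omega)$ to a distributional solution of $-\Delta\Phi+V\Phi=0$.
\end{lemma}
\begin{proof}
By \eqref{bal} and lemma \ref{lem:comp}, a subsequence converges in $L^1_{loc}$ and a.e.\ to some $\Phi$. Applying \eqref{bal} to $\xi_n-\xi_m$ shows that $V\xi_n\to V\Phi$ in $L^1_{loc}$. Finally, $\int\xi_n(-\Delta\varphi+V\varphi)=Q_V(\xi_n,\varphi)\to0$ for every test function $\varphi$.
\end{proof}

\begin{lemma}\label{lem:coer}
Let $V$ be balanced and let $D\Subset\Omega$ be open. Then
$$\int(1+|V|)|\xi|\le C_D\sqrt{Q_V(\xi)},\qquad\xi\in X(D).$$
\end{lemma}
\begin{proof}
By \eqref{bal} it suffices to bound $\int|\xi|$. If this were impossible, there would be $0\le\xi_n\in X(D)$ with $\int\xi_n=1$ and $Q_V(\xi_n)\to0$. Lemma \ref{lem:null} would give an element of $\CV$ vanishing outside $D$, contrary to lemma \ref{lem:log}.
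\end{proof}

\section{Characterisation of subcritical/critical operators when $\CV\ne\emptyset$}\label{s4}

The following result needs no hypothesis on the singularities of $V$. It is a distributional counterpart of the dichotomy for excessive functions in \cite{Schmidt,TU}.

\begin{theorem}\label{thm:cone}
Let $V\in L^1_{loc}(\Omega)$ and $\CV\ne\emptyset$. Then $Q_V\succeq0$, and one of the following holds.
\begin{enumerate}
\item[\rm(i)] $-\Delta+V$ is feebly $L^2$-subcritical, $\MV$ contains a nonzero measure, and $\CV$ contains infinitely many linearly independent functions.
\item[\rm(ii)] $-\Delta+V$ is feebly $L^2$-critical, and $\CV=\{t\Phi:t>0\}$ for an a.e.\ positive distributional solution $\Phi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $u\in\CV$. By \eqref{pic}, $Q_V\succeq0$. Let $E$ be a compact set of positive measure on which $u$ is bounded, and let $u_k$ solve \eqref{uk} with $f=u\chi_E$.

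We claim that $u_k\le u$. Take $M>\sup u_k$ and put $\tilde u=\min\{u,M\}$, which lies in $H^1_{loc}$ by lemma \ref{lem:log}. Let $\zeta=(u_k-\tilde u)^+$, a bounded element of $H^1_0(\Omega_k)$. On $\{\zeta>0\}$ we have $\tilde u=u$ and $\nabla\tilde u=u\nabla\log u$. So \eqref{ric} with $\psi=\tilde u\zeta$ gives $\int\{\nabla\tilde u\cdot\nabla\zeta+V\tilde u\zeta\}\ge0$. Hence
$$Q_{W_k}(\zeta)=\int_Eu\zeta-\int\big\{\nabla\tilde u\cdot\nabla\zeta+W_k\tilde u\zeta\big\}\le0,$$
so $\zeta=0$ and the claim follows.

Testing \eqref{uk} with $u_k$ gives
\begin{equation}\label{en}
Q_V(u_k)\le\int_Eu_k(u-u_k).
\end{equation}
By lemma \ref{lem:comp}, a subsequence of $u_k$ converges a.e.\ to some $u_E\le u$. By dominated convergence,
$$-\Delta u_E+Vu_E=f_E:=(u-u_E)\chi_E\ge0 .$$
This equation excludes $u_E\equiv0$, so $u_E\in\CV$.

Suppose that $f_E\equiv0$ for some $E$. Then $Q_V(u_k)\to0$ along the subsequence, by \eqref{en}. Lemma \ref{lem:uniq} shows that every element of $\CV$ is a multiple of the solution $u_E$. Since $u_E>0$ a.e., Fatou's lemma rules out feeble $L^2$-subcriticality. This is (ii).

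Otherwise $f_E\not\equiv0$ for every $E$. By \eqref{pic}, $Q_V\succeq f_E/u_E$, so the operator is feebly $L^2$-subcritical. Disjoint sets $E$ give Riesz measures with disjoint supports, and hence linearly independent functions $u_E$. This is (i).
\end{proof}

\section{Equivalence of $L^1$ and feeble $L^2$-subcriticality}\label{s5}

\subsection{The approximating solutions}\label{s5.1}

In this section $V$ is balanced, $E\subset\Omega$ is a compact set of positive measure, and $\overline{B}_5\subset\Omega$. Fix a domain $D\Subset\Omega$ containing $E\cup\overline B_5$. Let $u_k$ solve \eqref{uk} with $f=\chi_{B_1}$, and put
$$I_k=\int_{B_1}u_k=Q_{W_k}(u_k)\ge\int_Eu_k^2 .$$
We want to show that $I_k$ is bounded. Consider any $k$ with $D\subset\Omega_k$ and $I_k\ge1$, and write $w=u_k/\sqrt{I_k}$ and $W=W_k$. Then
\begin{equation}\label{w}
0\le-\Delta w+Ww\le1\ \text{ in }D,\qquad\int_Ew^2\le1,\qquad\int_{B_1}w=\sqrt{I_k}.
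\end{equation}
So it suffices to bound $\int_{B_1}w$. All constants below are independent of $k$.

Put $A=2+V^+$ and $v=\log(1+w)$. Since $1+w\in\mathcal C_A(D)$, lemma \ref{lem:log} gives
\begin{equation}\label{ricw}
\int\big\{|\nabla v|^2\psi-\nabla v\cdot\nabla\psi\big\}\le\int A\psi,\qquad0\le\psi\in X(D).
\end{equation}
Taking $\psi=\eta^2$ bounds $\nabla v$ in $L^2_{loc}(D)$. As $\int_Ev^2\le1$, Poincar\'e's inequality yields
\begin{equation}\label{vH1}
\|v\|_{H^1(B_5)}\le C .
\end{equation}
Define
$$F(r)=1+\int_{B_r}(1+|V|)w,\qquad\sigma(r)=\int_{S_r}(1+w)^2 .$$
We now optimise over radial cut-off functions and then use Sobolev inequalities on spheres. This device is borrowed from Bella and Sch\"affner \cite{BS}.

\begin{lemma}\label{lem:hardy}
$\displaystyle\int_1^4\frac{F(r)^2}{\sigma(r)}\,dr\le C$.
\end{lemma}
\begin{proof}
Let $g\ge0$ be bounded and supported in $[1,4]$, with $\int g=1$. Put $\eta(x)=\int_{|x|}^\infty g$ and
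$$m=\int(1+|V|)\eta w=\int gF\,dr-1.$$
Apply lemma \ref{lem:coer} in $B_5$, and test \eqref{w} with $\eta^2w$. This gives
$$m^2\le CQ_V(\eta w)\le CQ_W(\eta w)\le C\int\big\{|\nabla\eta|^2w^2+\eta^2w\big\}\le C\Big(\int g^2\sigma\,dr+m\Big).$$
Since $\sigma\ge|S_1|$ and $\int g^2\ge\frac13$, it follows that $(\int gF)^2\le C\int g^2\sigma$. This inequality is homogeneous in $g$, and we take $g=F/\sigma$ on $[1,4]$.
\end{proof}

\subsection{Dimensions two and three}

\begin{lemma}\label{lem:23}
If $N\le3$, then $\int_{B_1}w\le C$.
\end{lemma}
\begin{proof}
By \eqref{vH1}, $\|v\|_{H^1(S_r)}\le C$ for all $r$ in a subset of $(1,4)$ of measure at least one. On a circle or a two-dimensional sphere, $\int e^{2v}$ is bounded on bounded subsets of $H^1$, by the Sobolev and Trudinger inequalities \cite{Moser}. So $\sigma(r)\le C$ for these $r$, and lemma \ref{lem:hardy} gives $F(1)\le C$.
\end{proof}

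\subsection{Dimension four}

On three-dimensional spheres the bound \eqref{vH1} no longer controls $\sigma$. We show instead that $\sigma/F^2$ is small for many radii when $F(1)$ is large. The selection of radii is a variant of Borel's growth lemma from value distribution theory.

\begin{lemma}\label{lem:4}
If $N=4$ and \eqref{H} holds, then $\int_{B_1}w\le C$.
\end{lemma}
\begin{proof}
Write $\gamma=2+4\delta$, with $\delta>0$.

\emph{Step 1: a gain in \eqref{vH1}.}
Let $\ell(t)=\log(2\gamma+t)$, so that $(\ell^\gamma)'\le\frac12\ell^\gamma$ for $t\ge0$. Take $\psi=\eta^2\ell(v)^\gamma$ in \eqref{ricw}, where $\eta\in C_c^\infty(B_5)$ equals $1$ on $B_4$. After absorbing terms we get
$$\int\eta^2\ell(v)^\gamma|\nabla v|^2\le C\int\big(|\nabla\eta|^2+A\eta^2\big)\ell(v)^\gamma .$$
The right-hand side is bounded, because $A\ell(v)^\gamma\le A\ell(A)^\gamma+v\ell(v)^\gamma$. Together with \eqref{vH1} and Sobolev's inequality, this gives
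\begin{equation}\label{zeta}
\|\zeta\|_{H^1(B_4)}\le C,\qquad\text{where }\zeta=v\,\ell(v)^{1+2\delta}.
\end{equation}

\emph{Step 2: good radii.}
Let $L(r)=\log F(r)$. We may assume that $L(1)$ exceeds a large constant. The function $h=(\log L)^{-\delta}$ is continuous and nonincreasing on $[1,4]$. Its total variation is at most $h(1)$, which is small. Apply the weak type $(1,1)$ maximal inequality to the measure $-dh$, and use \eqref{zeta}. We obtain a subset of $(2,3)$ of measure at least $\frac12$ on which
\begin{equation}\label{good}
h(r-t)-h(r+t)\le\tfrac\delta2\,t\quad(0<t\le1),\qquad\|\zeta\|_{H^1(S_r)}\le C .
\end{equation}
Fix such an $r$ and write
$$L=L(r),\qquad F=F(r),\qquad\tau=(\log L)^\delta,\qquad\rho=\frac1{L(\log L)^{1+\delta}} .$$
The function $(\log s)^{-\delta}$ is decreasing, and its derivative has modulus at least $\delta\rho/2$ on $[L-1,L+1]$. Hence \eqref{good} forces $|L(r\pm t)-L|\le t/\rho$ for $t\le\rho$. It follows that
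\begin{equation}\label{shell}
F(r+t)-F(r-t)\le3Ft/\rho,\qquad0<t\le\rho .
\end{equation}
Let $G=\{v>L/2\}=\{1+w>\sqrt F\}$ and $\Sigma=G\cap S_r$. On $G$ we have $\zeta\ge c\tau/\rho$. The imbeddings $H^1(B_4)\subset L^4(B_4)$ and $H^1(S_r)\subset L^6(S_r)$ give
\begin{equation}\label{small}
|G\cap B_4|\le C(\rho/\tau)^4\le\tfrac12|B_{\rho/2}|,\qquad|\Sigma|\le C(\rho/\tau)^6,
\end{equation}
where $|\Sigma|$ denotes surface measure.

\emph{Step 3: a pointwise bound.}
For $x\in S_r$, write $w=w_0+P$ in $B_\rho(x)\subset B_4$. Here $w_0\ge0$ is harmonic with the boundary values of $w$, and $P$ is the Green potential of $-\Delta w\in L^1$. Thus
$$|P(x')|\le C\int_{B_\rho(x)}|x'-y|^{-2}|\Delta w(y)|\,dy .$$
Use Harnack's inequality for $w_0$, and average $w_0\le w+|P|$ over $B_{\rho/2}(x)\setminus G$. By \eqref{small},
$$w_0(x)\le C\sqrt F+C\rho^{-2}\int_{B_\rho(x)}|\Delta w| .$$
The identity $w(x)=w_0(x)+P(x)$ holds, for every $\rho$, at each Lebesgue point of $w$ at which the Newtonian potential of $|\Delta w|\chi_{B_4}$ is finite. After discarding a null set of radii, this covers almost every $x\in S_r$. By \eqref{w}, $|\Delta w|\le1+2(1+|V|)w$. Therefore
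\begin{equation}\label{point}
w(x)\le C\sqrt F+C\int_{B_\rho(x)}\frac{(1+|V(y)|)\,w(y)}{|x-y|^2}\,dy\quad\text{for a.e. }x\in S_r .
\end{equation}

\emph{Step 4: conclusion.}
If $t=\big||y|-r\big|$, then
$$\big\||\cdot-y|^{-2}\big\|_{L^2(\Sigma)}\le C\kappa(t),\qquad\kappa(t):=\min\big\{t^{-1/2},\,|\Sigma|^{1/2}t^{-2}\big\}.$$
The function $\kappa$ is nonincreasing and $\int_0^\infty\kappa=3|\Sigma|^{1/6}$. Apply Minkowski's inequality to \eqref{point}, and then use \eqref{shell} and \eqref{small}:
$$\|w\|_{L^2(\Sigma)}\le C\sqrt F+\frac{CF}\rho\int_0^\rho\kappa(t)\,dt\le C\sqrt F+\frac{CF}\tau .$$
On $S_r\setminus\Sigma$ we have $1+w\le\sqrt F$. Thus $\sigma(r)\le CF(r)^2(\log L(1))^{-2\delta}$ on a set of radii of measure at least $\frac12$. Lemma \ref{lem:hardy} now bounds $L(1)$.
\end{proof}

\subsection{The classes $L^{N/2}_{loc}$ and $\PP$}

Here we use Moser's iteration for supersolutions, stopped at the exponent one.

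\begin{lemma}\label{lem:5}
Let $N\ge3$. If $V^+\in L^{N/2}_{loc}(\Omega)$ or $V^+\in\PP$, then $\int_{B_1}w\le C$.
\end{lemma}
\begin{proof}
In both cases $\int_{B_t(x)}A\le Ct^{N-2}$ for all balls $B_t(x)\subset B_5$. By \eqref{ricw}, $\int_{B_t(x)}|\nabla v|^2\le Ct^{N-2}$ for $x\in B_4$ and $t\le\frac12$. The John--Nirenberg inequality \cite[theorem 7.21]{GT} and \eqref{vH1} give $\int_{B_4}e^{s_0v}\le C$ for some $s_0>0$.

Let $0<s<1$ and $\zeta=e^{sv/2}$. For $0\le\Psi\in X(B_4)$, the choice $\psi=\Psi\zeta^2$ in \eqref{ricw} gives
\begin{equation}\label{mos}
\frac{4(1-s)}{s}\int\Psi|\nabla\zeta|^2\le\int\big\{\nabla\Psi\cdot\nabla(\zeta^2)+sA\Psi\zeta^2\big\}.
\end{equation}
We claim that
\begin{equation}\label{cacc}
\|\zeta\|_{H^1(B_r)}\le C_{s,r,R}\|\zeta\|_{L^2(B_R)},\qquad r<R\le4 .
\end{equation}
Let $\eta\in C_c^\infty(B_R)$ equal $1$ on $B_r$. If $A\in\PP$, insert in \eqref{mos} the function $\Psi$ of lemma \ref{lem:Psi}, and \eqref{cacc} follows. If $A\in L^{N/2}_{loc}$, take $\Psi=\eta^2$ to get
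$$\int|\nabla(\eta\zeta)|^2\le C_s\int\big(|\nabla\eta|^2+A\eta^2\big)\zeta^2.$$
Split $A$ into a bounded function and one of small $L^{N/2}(B_4)$ norm, and absorb the latter by Sobolev's inequality. This proves \eqref{cacc}.

Put $\beta=N/(N-2)$. By \eqref{cacc}, a bound for $\int_{B_R}e^{sv}$ with $s<1$ gives a bound for $\int_{B_r}e^{\beta sv}$. Start from $s=\beta^{-j}\le s_0$. After $j$ steps we reach $\int_{B_1}e^v\le C$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $V$ be balanced, and suppose that \eqref{H} holds or that $V^+\in\PP$. Then $-\Delta+V+\chi_E$ is $L^1$-subcritical for every compact $E\subset\Omega$ of positive measure. In particular, $-\Delta+V$ is $L^1$-subcritical whenever it is feebly $L^2$-subcritical.
\end{proposition}
\begin{proof}
In the setting of \S\ref{s5.1}, lemmas \ref{lem:23}, \ref{lem:4} and \ref{lem:5} show that $I_k$ is bounded. For $\xi\in X$ and large $k$,
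$$\int_{B_1}|\xi|=Q_{W_k}(u_k,|\xi|)\le\sqrt{I_k\,Q_{W_k}(\xi)} .$$
Letting $k\to\infty$ gives $\int_{B_1}|\xi|\le C\sqrt{Q_{V+\chi_E}(\xi)}$. The hypotheses are invariant under translations and dilations. So the same bound holds on every ball whose fivefold dilate is relatively compact in $\Omega$, and the first assertion follows. For the second, note that $Q_V\succeq c\chi_E$ implies $Q_{V+\chi_E}\le(1+c^{-1})Q_V$.
\end{proof}

\section{AAP principle for subcritical and critical operators}\label{s6}

\begin{theorem}\label{thm:main}
Let $V\in L^1_{loc}(\Omega)$ and $Q_V\succeq0$. The AAP alternative holds for $V$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $V$ is balanced and satisfies \eqref{H};
\item[\rm(ii)] $V^+\in\PP$.
\end{enumerate}
\end{theorem}
\begin{proof}
By proposition \ref{prop:auto}, $V$ is balanced in both cases.

Suppose first that the operator is $L^1$-subcritical. Here we follow \cite[\S8 and \S9.1]{LP}. Choose $C_j\ge1$ with $\int_{\Omega_j}|\xi|\le C_j\sqrt{Q_V(\xi)}$, and put $f=\sum_j2^{-j}C_j^{-1}\chi_{\Omega_j}$. The functional $Q_V(\xi)-2\int f\xi$ is bounded below on $X$, and it has a nonnegative minimising sequence. This sequence is Cauchy for $\sqrt{Q_V}$ by the parallelogram law. By \eqref{bal} it converges in $L^1_{loc}(\Omega,(1+|V|)dx)$, and its limit $u\in\CV$ solves $-\Delta u+Vu=f$.

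By \eqref{pic}, $Q_V\succeq f/u$, and $u/f$ is locally integrable. So the operator is subcritical in all three senses, and theorem \ref{thm:cone} gives (S).

Now suppose that the operator is $L^1$-critical. By proposition \ref{prop:key} it is critical in all three senses. In view of theorem \ref{thm:cone}, it remains to show that $\CV\ne\emptyset$. Fix a ball $B\Subset\Omega$. We claim that for every compact $K\subset\Omega$,
\begin{equation}\label{poinc}
\int_K|\xi|\le C_K\Big(\sqrt{Q_V(\xi)}+\int_B|\xi|\Big),\qquad\xi\in X .
\end{equation}
If not, there are $\xi_n$ with $\int_K|\xi_n|=1$, $Q_V(\xi_n)\to0$ and $\xi_n\to0$ a.e.\ in $B$. By Egorov's theorem, the convergence is uniform on a compact set $E$ of positive measure. Then $Q_{V+\chi_E}(\xi_n)\to0$, contrary to proposition \ref{prop:key}.

By \eqref{poinc} and $L^1$-criticality, there are $0\le\xi_n\in X$ with $\int_B\xi_n=1$ and $Q_V(\xi_n)\to0$. By \eqref{poinc} again, they are bounded in $L^1_{loc}$. Lemma \ref{lem:null} provides an element of $\CV$.
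\end{proof}

\section{Examples showing optimality}\label{s7}

In the first two examples the would-be ground state is very large on a sequence of thin tubes, and fails to be locally integrable. The potential is still balanced because the ground state grows quickly along each tube. The term $\int_U|\xi|$ in \eqref{bal} then pays for the part of the tube that lies in $K$.

\subsection{Potentials concentrated on tubes}\label{s7.1}

Assume that $0\in\Omega$ and write $x=(y,z)\in\R^{N-1}\times\R$. Let $I$ be the component of $\{z:(0,z)\in\Omega\}$ containing $0$. Choose a strictly increasing sequence $(z_k)_{k\in\mathbb Z}$ with $z_0=0$ such that the intervals $J_k=(z_{-k},z_k)$ exhaust $I$. Fix $\varphi_m\in C_c^\infty(\Omega)$ with $0\le\varphi_m\le1$ and $\varphi_m=1$ on $\Omega_m$, and put $\omega=\sum_m|\nabla\varphi_m|^2$.

The axis $\{0\}\times I$ is a relatively closed null set. So there is a smooth function $\vartheta:\Omega\to[0,1]$, equal to $1$ on an open neighbourhood $O$ of the axis, with $\int\vartheta\omega<\infty$. Take a smooth $\vartheta_1>0$ with $\int\vartheta_1\omega<\infty$, and define $v_0$ by $e^{2v_0}=\vartheta+(1-\vartheta)\vartheta_1$. Then
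\begin{equation}\label{v0}
v_0\in C^\infty(\Omega),\qquad v_0=0\text{ in }O,\qquad\int e^{2v_0}|\nabla\varphi_m|^2\to0 .
\end{equation}

Choose disjoint open balls $D_n\subset\{|y|<1\}$, $n\ge1$, so close to $0$ that $T_n:=D_n\times J_{n+3}\subset O$ and $|y|\le\frac12\operatorname{dist}((0,z),\partial\Omega)$ on $T_n$. Each set $\bigcup_nT_n\cap\{z\in J_k\}$ is then relatively compact in $\Omega$. Conversely, every compact subset of $\Omega$ meets $\bigcup_nT_n$ only within one of these sets.

Given $0\le v_n\in C_c^\infty(T_n)$ for $n\ge1$, put
$$V_n=\Delta v_n+|\nabla v_n|^2\quad(n\ge0),\qquad R_n(\xi)=\int_{T_n}|\nabla\xi-\xi\nabla v_n|^2\quad(n\ge1).$$

\begin{lemma}\label{lem:glue}
Suppose that for all $n\ge1$:
\begin{enumerate}
\item[\rm(a)] $\int V_n^+\le2^{-n}$;
\item[\rm(b)] $\int_{\{z\in J_2\}}(e^{v_n}-1)\ge1$;
\item[\rm(c)] for one choice of sign, the same for all $n$, for $1\le k\le n-1$ and all $\xi\in W^{1,\infty}_c(\Omega)$,
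$$\int_{\{z\in J_k\}}V_n^\pm|\xi|\le2^{-n}\sqrt{R_n(\xi)}+2\int_{T_n\cap\{z\in J_{k+2}\}}|\xi| .$$
\end{enumerate}
Then $V=\sum_{n\ge0}V_n$ is balanced and $\CV=\emptyset$. If $B\Subset\Omega$ is a ball disjoint from the tubes, then $-\Delta+V+\chi_B$ is feebly $L^2$-subcritical and $L^1$-critical.
\end{lemma}
\begin{proof}
For $n\ge1$ we have $\int V_n=\int|\nabla v_n|^2\ge0$. So (a) gives $\int|\nabla v_n|^2\le2^{-n}$ and $\int|V_n|\le2^{1-n}$. The supports are disjoint, hence $v=\sum_{n\ge0}v_n\in H^1_{loc}(\Omega)$ and $V=\Delta v+|\nabla v|^2\in L^1_{loc}(\Omega)$. Integrating by parts,
$$Q_V(\xi)=\int|\nabla\xi-\xi\nabla v|^2\ge R_n(\xi).$$
Given a compact set, take $k$ as above and sum (c) over $n>k$. Since $V_0,\dots,V_k$ are locally bounded, remark \ref{rem:sign} shows that $V$ is balanced.

Let $\xi_n=\varphi_me^{v_0+\dots+v_n}$, where $m\ge n$ is so large that $\Omega_m$ contains the supports of $v_1,\dots,v_n$. Then $\xi_n\to e^v$ pointwise, and by \eqref{v0},
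$$Q_V(\xi_n)\le2\int e^{2v_0}|\nabla\varphi_m|^2+2\sum_{j>n}\int|\nabla v_j|^2\to0 .$$
By lemma \ref{lem:uniq}, any element of $\CV$ is a positive multiple of $e^v$. But $e^v\notin L^1_{loc}(\Omega)$ by (b). So $\CV=\emptyset$.

Finally, $Q_{V+\chi_B}\succeq\chi_B$, while $Q_{V+\chi_B}(e^{v_n}-1)=\int|\nabla v_n|^2\to0$. Together with (b), this gives the last assertion.
\end{proof}

In the next two subsections $n$ is fixed, $y$ is measured from the centre of $D_n$, and constants may depend on $n$. We fix a smooth nonincreasing function $\theta$ with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$. We also fix $\phi\in C_c^\infty(J_{n+2})$ with $0\le\phi\le1$ and $\phi=1$ on $J_{n+1}$. To check (c) we write
$$u=e^{v_n},\qquad\eta=|\xi|/u,\qquad\EE(z)=\int_{D_n}u^2|\nabla\eta|^2\,dy,$$
so that $\int_{J_{n+3}}\EE\,dz=R_n(\xi)$. The mean of $\eta(\cdot,z)$ over the sphere $|y|=t$ is denoted by $\bar\eta(t,z)$.

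\subsection{Dimension four}

\begin{lemma}\label{lem:ex4}
Let $N=4$. There is $v_n$ satisfying {\rm(a)}, {\rm(b)} and {\rm(c)}, with the minus sign in {\rm(c)}, and such that $\int|V_n|\log^2(e+|V_n|)\le2^{-n}$.
\end{lemma}
\begin{proof}
Let $\lambda$ be large; constants will not depend on $\lambda$. For $z\ge0$ put
$$\Lambda=e^{\lambda z},\qquad L=e^\Lambda,\qquad\varepsilon=\frac1{\lambda\Lambda^2L^2},\qquad H=L^2e^L,\qquad q=L\,\theta(|y|/\varepsilon).$$
Define $v_n=0$ for $z\le0$, and for $z\ge0$ let
$$v_n=\big(1-\theta(\lambda z)\big)\,\phi(z)\Big\{L\,\theta\Big(\frac{|y|}{2\varepsilon}\Big)+\log(1+q^2)\Big\}.$$
This function is smooth, nonincreasing in $|y|$, and supported in $|y|\le4\varepsilon\le4/\lambda$.

\emph{Pointwise bounds.}
Since $L'=\lambda\Lambda L$, we have
$$0\le L'\le\varepsilon^{-1},\qquad0\le L''\le2\varepsilon^{-2},\qquad|\varepsilon'|\le4,\qquad|\varepsilon''|\le C\varepsilon^{-1}.$$
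Hence the derivatives of order $j=1,2$ of $q$ and of $L\theta(|y|/2\varepsilon)$ are bounded by $CL\varepsilon^{-j}$. It follows that $|V_n|\le CL^2\varepsilon^{-2}$, and so $\log(e+|V_n|)\le C\Lambda\log\lambda$. Therefore
$$\int|V_n|\log^2(e+|V_n|)\le C\log^2\lambda\int_0^{z_{n+2}}\Lambda^2L^2\varepsilon\,dz\le\frac{C\log^2\lambda}\lambda .$$
For large $\lambda$ this gives the stated bound, and with it (a).

We claim that for $0<z<z_{n+1}$,
\begin{equation}\label{pw4}
V_n^-\le CL\varepsilon^{-2},\qquad V_n^-u\le CH\varepsilon^{-2},\qquad u\ge cH\ \text{ for }|y|<\varepsilon .
\end{equation}
For $z\le2/\lambda$ this is clear, because $L$, $H$ and $u$ are comparable to $1$. Let $z>2/\lambda$. Where $|y|\ge2\varepsilon$, we have $V_n^-\le|\Delta v_n|\le CL\varepsilon^{-2}$ and $u\le e^L$. Where $|y|<2\varepsilon$, we have $u=e^L(1+q^2)$ and
$$V_n=L''+L'^2+\frac{4L'q\,\partial_zq+2|\nabla q|^2+2q\Delta q}{1+q^2}\ge-\frac{CL}{\varepsilon^2}\,\frac q{1+q^2}.$$
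As $q\le L$, with equality for $|y|<\varepsilon$, this proves \eqref{pw4}.

For $z_1\le z\le z_{n+1}$ and large $\lambda$, we also have
\begin{equation}\label{mass4}
H\varepsilon^3=\frac{e^L}{\lambda^3\Lambda^6L^4}\ge e^{L/2}.
\end{equation}
Together with \eqref{pw4}, this gives (b).

\emph{Estimate across the tube.}
Let $0<z<z_{n+1}$, and let $Y(z)$ be the mean of $\eta(\cdot,z)$ over the ball $|y|<\varepsilon(z)$. For $\varepsilon<t<4\varepsilon$, the trace and Poincar\'e inequalities in $\R^3$ and the monotonicity of $u$ give
$$|\bar\eta(t,z)-Y(z)|\le C\varepsilon^{-1/2}\Big(\int_{|y|<t}|\nabla\eta|^2dy\Big)^{1/2}\le\frac{C\varepsilon^{-1/2}}{u(t,z)}\,\EE(z)^{1/2}.$$
Use this on $\varepsilon<|y|<4\varepsilon$, and the second bound of \eqref{pw4} on $|y|<\varepsilon$. Since $V_n$ and $u$ are radial in $y$,
\begin{equation}\label{across4}
\int V_n^-|\xi|\,dy\le CH\varepsilon Y+CL\varepsilon^{1/2}\EE^{1/2}\le CH\varepsilon Y+C\lambda^{-1/2}\EE^{1/2}.
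\end{equation}

\emph{Estimate along the tube.}
The function $Y$ is the mean of $\eta(\varepsilon(z)y,z)$ over $|y|<1$, and $|\varepsilon'|\le4$. So by \eqref{pw4},
$$|Y'|\le CH^{-1}\varepsilon^{-3/2}\EE^{1/2}=C\lambda^{3/2}\Lambda^3Le^{-L}\,\EE^{1/2}.$$
On the other hand,
$$M(z):=\int_0^zH\varepsilon=\frac1{\lambda^2}\int_e^{L(z)}\frac{e^s\,ds}{s\log^3s}\le\frac{Ce^L}{\lambda^2\Lambda^3L}.$$
Thus $M|Y'|\le C\lambda^{-1/2}\EE^{1/2}$. Let $k\le n-1$ and $z'\in(z_{k+1},z_{k+2})$. Insert $Y(z)\le Y(z')+\int_z^{z'}|Y'|$ in \eqref{across4} and integrate over $0<z<z_k$. This gives
$$\int_{\{z\in J_k\}}V_n^-|\xi|\le CM(z_k)Y(z')+C\lambda^{-1/2}\sqrt{R_n(\xi)} .$$
By \eqref{pw4} and \eqref{mass4},
$$M(z_k)Y(z')\le Ce^{L(z_k)-L(z_{k+1})/2}\int_{D_n}|\xi(y,z')|\,dy .$$
The coefficient tends to $0$ as $\lambda\to\infty$. Averaging over $z'$ gives (c) for large $\lambda$.
\end{proof}

\subsection{Dimensions five and higher}

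Let $d=N-1\ge4$. The fundamental solution in $\R^d$ is not square integrable near its pole. This lets us couple small regions along a line as strongly as we wish, at almost no cost in $V^+$.

\begin{lemma}\label{lem:ex5}
Let $N\ge5$ and $p_n=\frac N2-\frac1n$. There is $v_n$ satisfying {\rm(a)}, {\rm(b)} and {\rm(c)}, with the plus sign in {\rm(c)}, and such that $\|V_n^+\|_{p_n}\le2^{-n}$.
\end{lemma}
\begin{proof}
Let $3\rho$ be the radius of $D_n$. We shall choose small numbers $a$, then $r_1>\dots>r_n$, then $\varepsilon<r_n$, in this order. Constants will not depend on them. Put
$$g(y)=(\varepsilon^2+|y|^2)^{-(d-2)/2},\qquad w(y)=1+a\,\theta(|y|/\rho)\,g(y),$$
$$b_k=4\log\frac1{r_k}\;\theta\Big(\frac{|y|}{r_k}\Big)\theta\Big(\frac{|z-z_k|}{r_k}\Big),\qquad v_n=\phi(z)\log w(y)+\sum_{k=1}^nb_k .$$
Let $Z_k=\{|y|<2r_k,\ |z-z_k|<2r_k\}$. Once $a$ is fixed, we take $r_1<\rho/2$ so small that the $Z_k$ are disjoint, $Z_k\subset\{z_{k-1}<z<z_{k+1}\}$, and $ag\ge1$ for $|y|\le2r_1$. Then $ag\le w\le2ag$ on each $Z_k$.

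\emph{Choice of $a$.}
Since $g$ is superharmonic, $\Delta w\le Ca$. Outside the sets $Z_k$, the inequality $\phi^2\le\phi$ gives
$$V_n\le\phi\,\frac{\Delta w}w+\phi''\log w+\phi'^2\log^2w .$$
Also $0\le\log w\le\log(1+a|y|^{2-d})$, and this bound tends to $0$ in $L^s(D_n)$ as $a\to0$, for every $s<\infty$. So we can fix $a$ such that, outside the $Z_k$, the $L^1$ and $L^{p_n}$ norms of $V_n^+$ are at most $2^{-n-1}$, and $V_n^+\le1$ for $z\in J_{n+1}$.

\emph{Choice of the $r_k$.}
On $Z_k$ we have $\Delta w\le0$ and $|\nabla\log w|\le(d-2)/|y|$. Moreover $\nabla_yb_k=0$ for $|y|<r_k$. Hence
$$V_n\le\Delta b_k+|\nabla b_k|^2+2\nabla_yb_k\cdot\nabla\log w\le\Lambda_k:=Cr_k^{-2}\log^2r_k\quad\text{on }Z_k .$$
The mass $M_k=\int_{Z_k}u$ satisfies $ca/r_k\le M_k\le Ca/r_k$ for every $\varepsilon<r_n$. Note also that $\Lambda_k|Z_k|^{1/p}\to0$ as $r_k\to0$, for $1\le p<N/2$. We can therefore choose $r_1,r_2,\dots,r_n$ successively so small that, for every $\varepsilon<r_n$, the $L^{p_n}$ bound and (a), (b) hold, and
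\begin{equation}\label{choice}
M_{k+1}\ge\Lambda_kM_k\quad(k<n),\qquad\sum_{k=1}^n(1+\Lambda_k)\,r_k^{(N+2)/2}\le\delta .
\end{equation}
Here $\delta$ is a small constant fixed below.

\emph{Estimate across the tube.}
Let $r=r_k$, $|z-z_k|<2r$ and $\varepsilon<s<r_n$. By Fubini's theorem,
$$\int_{|y|<2r}u\,\big(\eta-\bar\eta(s,z)\big)\,dy=\int_0^{2r}m(t)\,\partial_t\bar\eta(t,z)\,dt,$$
where $m(t)=\int_{t<|y|<2r}u\,dy$ for $t>s$, and $m(t)=-\int_{|y|<t}u\,dy$ for $t<s$. We claim that
$$|m(t)|\le Cr^2t^{d-2}u(t,z).$$
For $t>s$, this holds because $b_k$ is nonincreasing in $|y|$, $\int_{|y|<2r}g\le Cr^2$, and $g(t)\ge ct^{2-d}$. For $t<s$, it holds because $b_k$ does not depend on $y$ there and $|y|^{d-2}g(y)$ increases with $|y|$, so that $|m(t)|\le Ct^du(t,z)$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{across5}
\Big|\int_{|y|<2r}u\,\big(\eta-\bar\eta(s,z)\big)\,dy\Big|\le Cr^2\Big(\int_0^{2r}t^{d-3}dt\Big)^{1/2}\EE(z)^{1/2}\le Cr^{(N+1)/2}\EE(z)^{1/2}.
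\end{equation}

\emph{Choice of $\varepsilon$.}
Put
$$\kappa=\int_{\varepsilon<|y|<r_n}g^2\,dy,\qquad Y(z)=\frac1\kappa\int_{\varepsilon<|y|<r_n}g^2\eta\,dy .$$
Since $Y(z)$ is an average of the values $\bar\eta(s,z)$, it can replace $\bar\eta(s,z)$ in \eqref{across5}. For $z\in J_{n+1}$ and $|y|<r_n$ we have $u\ge ag$, and so $|Y'|\le a^{-1}\kappa^{-1/2}\EE^{1/2}$. As $d\ge4$, we have $\kappa\to\infty$ when $\varepsilon\to0$. Fix $\varepsilon$ so small that
$$M_k|Y(z)-Y(0)|\le r_k^{(N+2)/2}\sqrt{R_n(\xi)}\quad\text{for all }k\le n,\ z\in J_{n+1}\text{ and }\xi .$$
Integrating \eqref{across5} in $z$, we obtain
$$\Big|\int_{Z_k}|\xi|-M_kY(0)\Big|\le Cr_k^{(N+2)/2}\sqrt{R_n(\xi)} .$$
Since $Y(0)\ge0$, the first inequality of \eqref{choice} gives, for $j<n$,
$$\int_{Z_j}V_n^+|\xi|\le\Lambda_j\int_{Z_j}|\xi|\le\int_{Z_{j+1}}|\xi|+C\big(\Lambda_jr_j^{(N+2)/2}+r_{j+1}^{(N+2)/2}\big)\sqrt{R_n(\xi)} .$$
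Sum over $j\le k$, and recall that $V_n^+\le1$ on the rest of $\{z\in J_k\}$. This is (c), provided $\delta$ was chosen with $C\delta\le2^{-n}$.
\end{proof}

Lemmas \ref{lem:glue}, \ref{lem:ex4} and \ref{lem:ex5} prove the following result. The $L^p$ assertion follows by interpolation between $L^1$ and $L^{p_n}$.

\begin{theorem}\label{thm:sharp}
Let $\Omega\subset\R^N$ be any domain, $N\ge4$. There is a balanced potential $V$ with $\CV=\emptyset$ such that
\begin{enumerate}
\item[\rm(i)] $|V|\log^2(e+|V|)\in L^1_{loc}(\Omega)$, if $N=4$;
\item[\rm(ii)] $V^+\in L^p_{loc}(\Omega)$ for every $p<\frac N2$, if $N\ge5$.
\end{enumerate}
Moreover, for some ball $B$, the balanced potential $V+\chi_B$ gives an operator that is feebly $L^2$-subcritical and $L^1$-critical.
\end{theorem}

\subsection{Potentials that are not assumed to be balanced}

The last example exploits places where solutions of $-\Delta\zeta+A\zeta=f$ come arbitrarily close to zero. The zero sets of such solutions were studied by Orsina and Ponce \cite{OP}.

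\begin{theorem}\label{thm:nec}
Let $A\in L^1_{loc}(\Omega)$, $A\ge1$ and $A\notin\PP$. Then there is $V\in L^1_{loc}(\Omega)$ with $V\le A$, $Q_V\succeq0$ and $\CV=\emptyset$.
\end{theorem}
\begin{proof}
Let $\mathcal H$ be the closure of $X$ in $H^1_0(\Omega)\cap L^2(A\,dx)$, with norm $\sqrt{Q_A}$. For $0\le f\in L^2\cap L^\infty$, define $\GG f\in\mathcal H$ by $Q_A(\GG f,\xi)=\int f\xi$ for all $\xi\in\mathcal H$. The operator $\GG$ is symmetric. By the weak maximum principle, $0\le\GG f\le b*f$, where $b\in L^1(\R^N)$ is the fundamental solution of $-\Delta+1$.

Take balls $B\Subset B'\Subset\Omega$ such that $\Gamma*(A\chi_B)$ is not locally bounded. Let $g_0=e^{-|x|}$ and $\zeta=\GG g_0$. The function $\zeta+\Gamma*(A\zeta\chi_{B'})$ has bounded Laplacian in $B'$, so $\Gamma*(A\zeta\chi_{B'})$ is locally bounded in $B'$. Consequently $\operatorname*{ess\,inf}_B\zeta=0$.

We choose inductively numbers $M_j\ge1$ and sets $E_j\subset B\cap\{A\le M_j\}$ with $0<|E_j|\le1/j$. Write
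$$f_j=\frac{\chi_{E_j}}{|E_j|},\qquad u_j=\GG f_j,\qquad F_j=\sum_{i\le j}f_i,\qquad s_j=\sum_{i\le j}u_i .$$
We require
\begin{equation}\label{ind}
\int g_0u_j\le2^{-j},\qquad\big(M_i+\|F_i\|_\infty\big)\int_Bu_j\le2^{-j-2}\quad(i<j),\qquad M_j\int_{E_j}s_j\le\frac14 .
\end{equation}
Since $\int g_0u_j=\int\zeta f_j$, the first two conditions hold if $E_j\subset\{\zeta<\delta_j\}$ with $\delta_j$ small. Choose $M_j$ so that $B\cap\{\zeta<\delta_j\}\cap\{A\le M_j\}$ has positive measure. Any sufficiently small subset $E_j$ of this set satisfies the third condition, because
$$\int_{E_j}s_j=\int F_j\,\GG\chi_{E_j}\le j\,\|b*\chi_{E_j}\|_\infty\to0\quad\text{as }|E_j|\to0.$$

Put $u=\sum u_j\in L^1_{loc}(\Omega)$ and $f=\sum f_j$. By lemma \ref{lem:log}, $u>0$ a.e.\ and $Q_A\succeq F_j/s_j\ge F_j/u$. By monotone convergence, $V:=A-f/u$ is locally integrable and $Q_V\succeq0$. Since $0\le Q_V\le Q_A$, the form $Q_V$ extends continuously to $\mathcal H$, with the same formula. By \eqref{ind},
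$$Q_V(s_j)=\int F_js_j-\int\frac fu\,s_j^2\le\int F_j\,\frac{s_j}u\,(u-s_j)\le\|F_j\|_\infty\int_B(u-s_j)\to0 .$$
Approximating $s_j$ in $\mathcal H$, we find $\xi_j\in X$ with $Q_V(\xi_j)\to0$ and $\xi_j\to u$ a.e.

If $\CV$ were nonempty, lemma \ref{lem:uniq} would give $u\in\CV$, and so $Vu\in L^1(B)$. But $|E_j|\to0$, while by \eqref{ind},
$$\int_{E_j}|V|u\ge\int_{E_j}(f-Au)\ge1-M_j\int_{E_j}s_j-M_j\int_B(u-s_j)\ge\frac12 .$$
This is a contradiction.
\end{proof}

\begin{remark}
There are functions $A\ge1$ in $L^{N/2}_{loc}(\Omega)\setminus\PP$. Near $0\in\Omega$, take $|x|^{-2}/\log\frac1{|x|}$ if $N\ge3$, and $|x|^{-2}/\log^2\frac1{|x|}$ if $N=2$. This completes the second row of the table in \S\ref{s1}.
\end{remark}

\section{Appendix: proof of lemma \ref{lem:log}}

Let $\rho_\varepsilon$ be a mollifier, let $0<\delta\le1$, and put $v_{\varepsilon,\delta}=\log(\rho_\varepsilon*u+\delta)$. On compact subsets of $\Omega$, for small $\varepsilon$,
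$$\Delta v_{\varepsilon,\delta}+|\nabla v_{\varepsilon,\delta}|^2\le\frac{\rho_\varepsilon*(Vu-f)}{\rho_\varepsilon*u+\delta}.$$
As $\varepsilon\to0$, the right-hand side tends to $(Vu-f)/(u+\delta)$ in $L^1_{loc}$. Testing with $\eta^2$, $\eta\in C_c^\infty(\Omega)$, bounds $\nabla v_{\varepsilon,\delta}$ in $L^2_{loc}$. By weak lower semicontinuity, $v_\delta=\log(u+\delta)$ lies in $H^1_{loc}$ and satisfies
\begin{equation}\label{app}
\int\big\{|\nabla v_\delta|^2\psi-\nabla v_\delta\cdot\nabla\psi\big\}\le\int\frac{Vu-f}{u+\delta}\,\psi,\qquad0\le\psi\in C_c^\infty(\Omega).
\end{equation}
In particular $\int\eta^2|\nabla v_\delta|^2\le4\int|\nabla\eta|^2+2\int V^+\eta^2$.

Since $u\not\equiv0$, the functions $v_\delta$ are uniformly bounded on a set of positive measure. By Poincar\'e's inequality on the domains $\Omega_k$, they are bounded in $H^1_{loc}(\Omega)$. Hence $u>0$ a.e.\ and $\log u\in H^1_{loc}(\Omega)$.

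Now let $\delta\to0$ in \eqref{app}. We use weak lower semicontinuity on the left, dominated convergence for the term with $V$, and monotone convergence for the term with $f$. This gives $f/u\in L^1_{loc}(\Omega)$ and \eqref{ric} for smooth $\psi$. The general case follows by mollification. \qed

\end{document}
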